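# Matching the Standard Model to HQET and NRQCD: multi-gluon operators and order $1/m^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop electroweak corrections to the bi-linear quark–gluon Lagrangian of heavy-quark effective theory and nonrelativistic QCD for any number of gluons, to all orders in $1/m$, and with exact dependence on all masses. The resulting formula is evaluated completely through $\mathcal O(1/m^4)$. At $\mathcal O(1/m^3)$, it supplies the two-gluon coefficients missing from the existing matching and requires two new parity violating operators. At $\mathcal O(1/m^4)$, it gives all parity conserving and parity violating coefficients.

## 1 Introduction

Heavy-quark effective theory (HQET) and nonrelativistic QCD (NRQCD) describe quarks whose mass $m$ far exceeds their residual momenta. They share a Lagrangian bi-linear in the heavy field, whose Wilson coefficients contain the physics at the scale $m$ and above. In QCD, the one-gluon coefficients were matched at one loop in Ref. [2], and the four-quark coefficients in Ref. [3]. Operator bases at higher orders [4, 5] and leading logarithms of two-gluon coefficients [6] are also known.

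Assi, Kniehl, and Soto [1] extended the matching to the Standard Model (SM). They obtained the electroweak (EW) corrections to the bi-linear terms through $\mathcal O(1/m^3)$ from the quark–gluon form factors, and found a parity violating term governed by a form factor $F_4$. A three-point function cannot fix operators that start with two gluons. Their Lagrangian therefore has a remainder of $\mathcal O(g_s^2/m^3,1/m^4)$. We know of no later work that determines it.

Here we compute both parts of this remainder at $\mathcal O(\alpha)$. Since EW bosons are colorless, all multi-gluon vertices are contained in the quark self-energy in a gluon background. We express this self-energy through ordinary heat-kernel coefficients, and reduce it on the mass shell.

Several ingredients are taken from earlier work:

- Operator methods for background fields go back to Ref. [7], and functional matching was applied to HQET in Ref. [8].
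- Writing reparametrization invariant operators in terms of the relativistic field follows Mannel and Vos [9].
- The absorptive part of our parity conserving $W$ contribution is known from inclusive $B$ decays [10, 11], and Abelian photon terms are known from the Lamb shift [12]. We use both as checks.

Section 2 defines the operators, and Section 3 derives their coefficients. Section 4 adds the closed quark loops. Section 5 contains the comparisons with known results, and Section 6 concludes.

## 2 Lagrangian

Let $P_\mu=iD_\mu=i\partial_\mu-g_sA_\mu$, $X=\gamma\cdot P$, and $\nabla_\mu\mathcal O=[P_\mu,\mathcal O]$. We define

$$
\begin{gathered}
F_{\mu\nu}=[P_\mu,P_\nu],\qquad F^2=F_{\mu\nu}F^{\mu\nu},\qquad J_\mu=\nabla^\nu F_{\nu\mu},\\
s=\tfrac12\gamma^\mu\gamma^\nu F_{\mu\nu},\qquad f_\mu=\gamma^\nu F_{\nu\mu},\qquad h_\mu=\tfrac12\{\gamma_\mu,s\},\\
\delta=X^2-m^2=P^2+s-m^2,\qquad \delta_\mu=\nabla_\mu\delta .
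\end{gathered}\tag{1}
$$

The *weight* $w$ counts powers of residual momentum. Thus $\nabla$ and $\delta$ have weight one, $F_{\mu\nu}$ has weight two, and an operator of weight $w$ first contributes at $\mathcal O(1/m^{w-1})$. We set $m=1$ except where it is displayed.

We shall show that the Lagrangian through $\mathcal O(\alpha/m^4)$ is

$$
\mathcal L=\bar Q(X-m)Q+\sum_{i=1}^{17}\frac{1}{m^{w_i-1}}\,\bar Q\,O_i\,(C_i^++C_i^-\gamma_5)\,Q+\mathcal L_{\rm tr},\tag{2}
$$

where $m$ is the pole mass, the $O_i$ are listed in Table 1, and $\mathcal L_{\rm tr}$ contains color traces. We do not use the gluon equation of motion.

**Table 1.** The operators, and the leading rest-frame forms of $\bar QO_iQ$ (even) and $\bar QO_i\gamma_5Q$ (odd) between Pauli spinors, up to total time derivatives. Derivatives act only on field strengths. A dash marks a CP-odd operator, which is not generated.

| $i$ | $w_i$ | $O_i$ | even | odd |
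|---|---|---|---|---|
| 1 | 2 | $s$ | $\boldsymbol\sigma\cdot\mathbf B$ | – |
| 2 | 3 | $\gamma\cdot J$ | $J^0$ | $-\boldsymbol\sigma\cdot\mathbf J$ |
| 3 | 4 | $\nabla^2s$ | $\mathbf D^2\,\boldsymbol\sigma\cdot\mathbf B$ | – |
| 4 | 4 | $s^2$ | $\mathbf B^2-\mathbf E^2+i\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)$ | – |
| 5 | 4 | $f^\mu f_\mu$ | $2(\mathbf E^2-\mathbf B^2)-i\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)$ | – |
| 6 | 4 | $\frac14\{f^\mu,\{X,f_\mu\}\}$ | $\mathbf E^2$ | $-\frac12\boldsymbol\sigma\cdot(\mathbf E\times\mathbf B-\mathbf B\times\mathbf E)$ |
| 7 | 4 | $\frac14[[s,X],s]$ | $\mathbf E^2+i\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E)$ | $\frac i2[E_i,B_i]-\frac12\boldsymbol\sigma\cdot(\mathbf E\times\mathbf B-\mathbf B\times\mathbf E)$ |
| 8 | 5 | $\nabla^2\gamma\cdot J$ | $\mathbf D^2J^0$ | $-\mathbf D^2\,\boldsymbol\sigma\cdot\mathbf J$ |
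| 9 | 5 | $[J_\mu,f^\mu]$ | $i[E_i,J^i]$ | $i[J^0,\boldsymbol\sigma\cdot\mathbf E]+i\epsilon_{ijk}\sigma_i[J^j,B_k]$ |
| 10 | 5 | $\frac12\gamma^\mu[\nabla_\mu F_{\alpha\beta},F^{\alpha\beta}]$ | $i[B_i,\dot B_i]-i[E_i,\dot E_i]$ | $i\sigma_i([B_j,D_iB_j]-[E_j,D_iE_j])$ |
| 11 | 5 | $\nabla^\nu\{h^\mu,F_{\nu\mu}\}$ | $\sigma_iD_i\{E_j,B_j\}$ | $0$ |
| 12 | 5 | $\{J_\mu,h^\mu\}$ | $\{J^0,\boldsymbol\sigma\cdot\mathbf B\}+\epsilon_{ijk}\sigma_i\{E_j,J^k\}$ | $-\{B_i,J^i\}$ |
| 13 | 5 | $\frac14(\delta_\mu\delta f^\mu+f^\mu\delta\,\delta_\mu)$ | $-i[E_i,\dot E_i]$ | $i\epsilon_{ijk}\sigma_i[E_j,\dot B_k]$ |
| 14 | 5 | $\frac14(h^\mu\delta\,\delta_\mu-\delta_\mu\delta h^\mu)$ | $\epsilon_{ijk}\sigma_i\{E_j,\dot E_k\}$ | $\{E_i,\dot B_i\}$ |
| 15 | 5 | $\frac14\gamma^\mu(2[\delta_\mu,\nabla^2\delta]+[\nabla_\mu\delta^\nu,\delta_\nu])-O_{13}$ | $0$ | $2i[\boldsymbol\sigma\cdot\mathbf E,J^0]-i\sigma_i[E_j,D_jE_i]$ |
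| 16 | 5 | $\frac12\nabla^\mu\{s,\delta_\mu\}$ | $D_j\{E_j,\boldsymbol\sigma\cdot\mathbf B\}$ | – |
| 17 | 5 | $s\,\delta\,s$ | $O_{10}+\epsilon_{ijk}\sigma_i(\{E_j,\dot E_k\}-\{B_j,\dot B_k\})$ | – |

The fields $\mathbf E$ and $\mathbf B$ include a factor $g_s$, and a dot denotes $D_t$. We have $J^0=\mathbf D\cdot\mathbf E$ and $\mathbf J=\mathbf D\times\mathbf B-\dot{\mathbf E}$. The rest-frame forms follow from $\delta\to2iD_t$, $\delta_\mu\to(0,2i\mathbf E)$, and $s=\boldsymbol\Sigma\cdot(\mathbf B-i\gamma_5\mathbf E)$. In $\bar Q(\cdots)(1+\gamma_5)Q$, one may then substitute

$$
\gamma^\mu\to(1,\boldsymbol\sigma),\qquad f^\mu\to i(\boldsymbol\sigma\cdot\mathbf E,\ \mathbf E-\mathbf B\times\boldsymbol\sigma),\qquad h^\mu\to(\boldsymbol\sigma\cdot\mathbf B,\ \mathbf B+\mathbf E\times\boldsymbol\sigma).
$$

In the canonical Lagrangian, the terms of $\mathcal O(1/m^3)$ to be added to those of Ref. [1] are

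$$
\begin{aligned}
\mathcal L_{2g}=\frac{1}{8m^3}\,\psi^\dagger\Big\{&c_{A1}(\mathbf B^2-\mathbf E^2)-\tfrac12c_{A2}\mathbf E^2+c_{A3}\,{\rm tr}(\mathbf B^2-\mathbf E^2)-\tfrac12c_{A4}\,{\rm tr}\,\mathbf E^2\\
&+ic_{B1}\,\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)-ic_{B2}\,\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E)\\
&+ic_{P1}[E_i,B_i]+c_{P2}\,\boldsymbol\sigma\cdot(\mathbf E\times\mathbf B-\mathbf B\times\mathbf E)\Big\}\psi .
\end{aligned}\tag{3}
$$

The first six operators are those of Ref. [2]. The last two violate parity and conserve CP.

## 3 Bi-linear operators

### 3.1 Self-energy in a gluon field

We work in 't Hooft–Feynman gauge with $V_{tb}=1$, so that $Q$ is a top or bottom quark. Emission and reabsorption of a boson of mass $M$, with an internal quark of mass $m'$, involves

$$
\Sigma=\int\frac{d^dk}{i\pi^{d/2}}\,\frac{(4\pi\mu^2)^\epsilon}{k^2-M^2}\,\frac{1}{X-\gamma\cdot k-m'}=\int_0^1dx\,(V+m'S).\tag{4}
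$$

Here $d=4-2\epsilon$, and $V$ and $S$ are odd and even in the Dirac matrices.

The boson denominator commutes with everything, so a Feynman parameter may be introduced as usual. With $y=1-x$ and $u=xy$,

$$
\begin{gathered}
x[(X-\gamma\cdot k)^2-m'^2]+y(k^2-M^2)=(k-xP)^2+U-\Delta,\\
U=u\,\delta+x^2s,\qquad \Delta=xm'^2+yM^2-u-i0 .
\end{gathered}\tag{5}
$$

We exponentiate the squared denominator with a proper time $\tau$. The $k$ integral becomes a Gaussian average with $\langle k_\mu k_\nu\rangle=-g_{\mu\nu}/2\tau$, and we define

$$
\big\langle e^{\tau(-2xk\cdot P+x^2P^2+U)}\big\rangle=\sum_n\tau^na_n .\tag{6}
$$

Explicitly, $a_n$ is a sum over words in the letters $U$, $x^2P^2$, and $xP_\mu$. A word of $N$ letters, $2r$ of which are $xP_\mu$, enters $a_{N-r}$ with the factor $(-2)^r/N!$, summed over all pairings of its Lorentz indices.

The $a_n$ are thus the diagonal heat-kernel coefficients [13], with covariant derivative $xP$ and potential $U$. Equation (6) uses no property of $U$, so it does not matter that $U$ is a differential operator. Since $k$ can be shifted, $P$ appears only in commutators. With $U_\mu=\nabla_\mu U$, one has $a_0=1$, $a_1=U$, and

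$$
\begin{aligned}
a_2&=\tfrac12U^2+\tfrac{x^2}{6}\nabla^2U+\tfrac{x^4}{12}F^2,\\
a_3&=\tfrac16U^3+\tfrac{x^2}{12}\big(\{U,\nabla^2U\}+U^\mu U_\mu\big)\\
&\quad+\tfrac{x^4}{60}\big(\nabla^2\nabla^2U+[J^\mu,U_\mu]+2\{U,F^2\}+F^{\mu\nu}UF_{\mu\nu}\big)+\mathcal O(\nabla^6),\\
a_4&=\tfrac1{24}U^4+\tfrac{x^2}{120}\big(3\{U^2,\nabla^2U\}+4U(\nabla^2U)U+4\{U,U^\mu U_\mu\}+2U^\mu UU_\mu\big)+\mathcal O(\nabla^4).
\end{aligned}\tag{7}
$$

Let $\partial_\mu a_n$ denote the first variation of $a_n$ when $U$ is shifted in the direction $xP_\mu$. Gaussian integration by parts shows that inserting $k_\mu$ in Eq. (6) replaces $a_n$ by $\partial_\mu a_{n+1}$. The $\tau$ integral then gives

$$
\boxed{\;S=\sum_nt_n\,a_n,\qquad V=\sum_nt_n\big(Xa_n-\gamma^\mu\partial_\mu a_{n+1}\big),\qquad t_n=\frac{(4\pi\mu^2)^\epsilon\,\Gamma(n+\epsilon)}{\Delta^{n+\epsilon}}\;}\tag{8}
$$

This holds to all orders in $1/m$ and for any number of gluons. Because $a_n$ has weight at least $n$, each order receives finitely many terms. Every coefficient is therefore a finite sum of the elementary integrals $\int_0^1dx\,x^j\Delta^{-n}$. The $n=0$ term only renormalizes the mass and the field, and is dropped from now on.

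The numerator $X-\gamma\cdot k$ commutes with the denominator in Eq. (5), so we may symmetrize its position. This yields

$$
V=\tfrac y2\{X,S\}+\mathcal A+x\mathcal K,\qquad
\mathcal A=\tfrac12\sum_nt_n\{\gamma^\mu,w_{n\mu}\},\qquad
\mathcal K=\tfrac14[\gamma^\mu,\nabla_\mu S],\tag{9}
$$

where $w_{n\mu}=\frac x2\{P_\mu,a_n\}-\partial_\mu a_{n+1}$. Using $\partial_\mu U_\nu=xF_{\nu\mu}$ and $\partial_\mu\nabla^2U=xJ_\mu$ in Eq. (7), we find

$$
\begin{aligned}
w_{1\mu}&=-\tfrac{x^3}{6}J_\mu,\\
w_{2\mu}&=\tfrac x{12}[U_\mu,U]-\tfrac{x^3}{12}\nabla^\nu\{U,F_{\nu\mu}\}+\tfrac{x^5}{120}\big([\nabla_\mu F_{\alpha\beta},F^{\alpha\beta}]-2\nabla^2J_\mu-2[J^\nu,F_{\nu\mu}]\big),\\
w_{3\mu}&=\tfrac x{24}[U_\mu,U^2]+\tfrac{x^3}{120}\big(2[U_\mu,\nabla^2U]+[\nabla_\mu U^\nu,U_\nu]-2F_{\nu\mu}UU^\nu-2U^\nu UF_{\nu\mu}\big)+\dots
\end{aligned}\tag{10}
$$

The omitted terms, and all of $w_{n\ge4}$, either have weight at least six, or have weight five and begin or end with $\delta$.

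### 3.2 Reduction on the mass shell

At first order in $\alpha$, terms that vanish for $XQ=Q$ are removed by field redefinitions. We write $\simeq$ for equality through weight five between $\bar Q$ and $Q$ (even case, $\eta=1$), or between $\bar Q$ and $\gamma_5Q$ (odd case, $\eta=0$). In both cases a factor $\delta$ at either end gives zero, and $\frac12\{X,S\}\simeq\eta S$. Hence

$$
V\simeq\eta\,yS+R,\qquad R=\mathcal A+x\mathcal K .\tag{11}
$$

The definitions in Eq. (1) and the Bianchi identity imply

$$
\begin{gathered}
\delta_\mu=-\{X,f_\mu\},\qquad \nabla^\mu f_\mu=-\gamma\cdot J,\qquad[\delta,\gamma_\mu]=[s,\gamma_\mu]=2f_\mu,\\
\{\gamma^\mu,\nabla_\mu s\}=0,\qquad\{\gamma^\mu,\delta_\mu\}=2[s,X].
\end{gathered}\tag{12}
$$

By the third relation, a $\delta$ separated from the spinor only by $\gamma_\mu$ raises the weight by one. The terms omitted in Eq. (10) are therefore negligible.

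Let the *rank* of a term be its number of antisymmetrized Dirac matrices, and let $s_4$ be the rank-four part of $s^2$. With $T=\frac12\gamma^\mu\gamma^\nu[F_{\mu\rho},F_\nu{}^\rho]$,

$$
s^2=-\tfrac12F^2-T+s_4,\qquad f^\mu f_\mu=F^2+T,\qquad\tfrac12[\gamma^\mu,\nabla_\mu s_4]=O_{11}.\tag{13}
$$

Equations (12) and (13), the Leibniz rule, and $[\nabla_\mu,\nabla_\nu]\mathcal O=[F_{\mu\nu},\mathcal O]$ give, for both parities,

$$
\begin{aligned}
\nabla^\nu[F_{\nu\mu},f^\mu]&=O_9-O_{10},\\
\nabla_\mu\nabla^2f^\mu&=-O_8-O_9+2O_{10},\\
\nabla_\mu\{s,f^\mu\}&=O_9-O_{10}-O_{11},\\
Y\equiv\{f^\mu,\nabla_\mu s\}=\tfrac12\{\gamma^\mu,[\nabla_\mu s,s]\}&=O_{12}-O_{11}-O_{10},\\
\tfrac12\{\gamma^\mu,\{\delta,F_{\nu\mu}\}\}&=[F_{\nu\mu},f^\mu]-\{\delta,f_\nu\},\\
\tfrac12\{\gamma^\mu,[\nabla_\mu s,\delta]+[\delta_\mu,s]\}&=Y+4O_7-4O_6,\\
\nabla^\mu\{\delta,f_\mu\}\simeq\tfrac12\{\gamma^\mu,[\delta_\mu,\delta]\}&\simeq-4O_6,\\
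\tfrac12\{\gamma^\mu,[\delta_\mu,\delta^2]\}&\simeq4O_{13}.
\end{aligned}\tag{14}
$$

The function $S$ is needed only in the even case, where

$$
\begin{gathered}
\nabla^2\delta\simeq2O_2+2O_5,\qquad\delta^\mu\delta_\mu\simeq4O_6+f^\mu\delta f_\mu,\\
F^2\simeq2O_4+2O_5-O_{11},\qquad\gamma^\alpha s^2\gamma_\alpha=-4(O_4+O_5).
\end{gathered}\tag{15}
$$

The second relation uses $(X+1)^2=\delta+2(X+1)$. The third uses $s_4\propto\gamma_5$, so that $2s_4\simeq\{X,s_4\}=O_{11}$.

The remaining even monomials have weight five and are fixed by their rest-frame forms:

$$
\begin{gathered}
F^{\mu\nu}\delta F_{\mu\nu}\simeq-2O_{10},\qquad f^\mu\delta f_\mu\simeq-O_{10}-O_{17},\qquad\delta^\mu\delta\,\delta_\mu\simeq-4O_{13},\\
\nabla^2\nabla^2\delta\simeq2O_8,\qquad[J^\mu,\delta_\mu]\simeq-2O_9,\qquad\gamma^\alpha s\,\delta\,s\gamma_\alpha\simeq4O_{10}.
\end{gathered}\tag{16}
$$

Now set $U=u\delta+\lambda s$, and expand $S=\sum_j\lambda^jS^{(j)}$ and $\mathcal A=\sum_j\lambda^j\mathcal A^{(j)}$. The physical value is $\lambda=x^2$, and only $j\le2$ contributes. Inserting Eqs. (14)–(16) in Eqs. (7) and (10), we obtain

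$$
\begin{aligned}
S^{(0)}&\simeq\tfrac13t_2x^2u(O_2+O_5)+\tfrac1{12}t_2x^4(2O_4+2O_5-O_{11})+\tfrac1{12}t_3x^2u^2(4O_6-O_{10}-O_{17})\\
&\quad+\tfrac1{30}t_3x^4u(O_8-O_9-O_{10})-\tfrac1{15}t_4x^2u^3O_{13},\\
S^{(1)}&\simeq t_1O_1+\tfrac16t_2x^2O_3+\tfrac16t_3x^2u\,O_{16},\\
S^{(2)}&\simeq\tfrac12t_2O_4+\tfrac16t_3u\,O_{17},\\
\mathcal A^{(0)}&\simeq-\tfrac16t_1x^3O_2-\tfrac13t_2xu^2O_6-\tfrac1{12}t_2x^3u(4O_6+O_9-O_{10})-\tfrac1{60}t_2x^5(O_8-O_9-O_{10})\\
&\quad+\tfrac16t_3xu^3O_{13}+\tfrac1{30}t_3x^3u^2(3O_{13}+O_{15}),\\
\mathcal A^{(1)}&\simeq\tfrac1{12}t_2xu(Y+4O_7-4O_6)-\tfrac1{12}t_2x^3O_{11}-\tfrac16t_3xu^2O_{14},\\
\mathcal A^{(2)}&\simeq\tfrac1{12}t_2x\,Y .
\end{aligned}\tag{17}
$$

For $\mathcal K$, we note that $[\gamma^\mu,U]=-2xf^\mu$. The commutator therefore acts as a variation of $U$:

$$
\begin{aligned}
\mathcal K&\simeq-\tfrac x2\nabla_\mu\Big[t_1f^\mu+t_2\big(\tfrac12\{U,f^\mu\}+\tfrac{x^2}6\nabla^2f^\mu\big)+\tfrac16t_3\big(U^2f^\mu+Uf^\mu U+f^\mu U^2\big)\Big]\\
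&\simeq\tfrac12t_1xO_2+t_2xu\,O_6+\tfrac1{12}t_2x^3(O_8-2O_9+O_{10}+3O_{11})-\tfrac13t_3xu^2O_{13}.
\end{aligned}\tag{18}
$$

Vector-boson exchange requires $\hat S=\gamma^\alpha S\gamma_\alpha$ and $\hat V=\gamma^\alpha V\gamma_\alpha$. In four dimensions, this contraction multiplies a term of rank $r$ by $(-1)^r(4-2r)$.

To separate the ranks, write $U=u(P^2-1)+zs$, so that $\lambda=z-u$ and the physical value is $z=x$. The terms of order $z^0$ have rank zero in $S$ and rank one in $\mathcal A$. Those of order $z^1$ have ranks two and three, respectively. Consequently,

$$
\hat S=4\big(S^{(0)}-uS^{(1)}+u^2S^{(2)}\big)+x^2\gamma^\alpha S^{(2)}\gamma_\alpha .\tag{19}
$$

At order $z^2$, the rank-three parts of $\mathcal A^{(2)}$ and $\mathcal K$ are $t_2x(O_{12}-O_{11})/12$ and $t_2z^2O_{11}/4$. Moving $X$ onto the spinors also gives $\frac12\gamma^\alpha\{X,S\}\gamma_\alpha\simeq\eta(2S-\hat S)-4\mathcal K$. Therefore

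$$
\begin{aligned}
\hat V&\simeq\eta\,y(2S-\hat S)+\hat R,\\
\hat R&=-2R-4y\mathcal K+4x\mathcal A^{(1)}-8xu\,\mathcal A^{(2)}+\tfrac13t_2x^3(O_{12}+2O_{11}).
\end{aligned}\tag{20}
$$

Collecting the coefficient of each operator produces Table 2.

**Table 2.** Coefficients of $O_i$ in $S$, $\hat S$, $R$, and $\hat R$.

| $i$ | $S_i$ | $\hat S_i$ | $R_i$ | $\hat R_i$ |
|---|---|---|---|---|
| 1 | $t_1x^2$ | $-4t_1u$ | 0 | 0 |
| 2 | $\frac13t_2x^2u$ | $4S_2$ | $\frac16t_1x^2(3-x)$ | $-t_1[2u+\frac13x^2(3-x)]$ |
| 3 | $\frac16t_2x^4$ | $-\frac23t_2x^2u$ | 0 | 0 |
| 4 | $\frac23t_2x^4$ | $-\frac43t_2x^3(3-2x)$ | 0 | 0 |
| 5 | $\frac16t_2x^3(2-x)$ | $4S_5-2t_2x^2$ | 0 | 0 |
| 6 | $\frac13t_3x^2u^2$ | $4S_6$ | $\frac13t_2x^2u(2-x)$ | $-\frac23t_2xu(6-2x-x^2)$ |
| 7 | 0 | 0 | $\frac13t_2x^3u$ | $\frac23t_2x^2u(2-x)$ |
| 8 | $\frac1{30}t_3x^4u$ | $4S_8$ | $\frac1{60}t_2x^4(5-x)$ | $-\frac1{30}t_2x^3(10-5x-x^2)$ |
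| 9 | $-\frac1{30}t_3x^4u$ | $4S_9$ | $-\frac1{20}t_2x^4(5-2x)$ | $\frac1{30}t_2x^3(20-5x-6x^2)$ |
| 10 | $-\frac1{60}t_3x^3u(5-3x)$ | $4S_{10}+\frac23t_3x^2u$ | $\frac1{60}t_2x^4(5-4x)$ | $-\frac1{30}t_2x^4(5-4x)$ |
| 11 | $-\frac1{12}t_2x^4$ | $4S_{11}$ | $\frac1{12}t_2x^4(2-x)$ | $\frac16t_2x^5$ |
| 12 | 0 | 0 | $\frac1{12}t_2x^4$ | $\frac16t_2x^4$ |
| 13 | $-\frac1{15}t_4x^2u^3$ | $4S_{13}$ | $-\frac1{30}t_3x^2u^2(5+2x)$ | $\frac1{15}t_3xu^2(20-15x+2x^2)$ |
| 14 | 0 | 0 | $-\frac16t_3x^3u^2$ | $-\frac13t_3x^2u^2(2-x)$ |
| 15 | 0 | 0 | $\frac1{30}t_3x^3u^2$ | $-\frac1{15}t_3x^3u^2$ |
| 16 | $\frac16t_3x^4u$ | $-\frac23t_3x^2u^2$ | 0 | 0 |
| 17 | $\frac1{12}t_3x^3u(3x-1)$ | $\frac13t_3xu^2(2-3x)$ | 0 | 0 |

### 3.3 Matching

A scalar with vertex $a+b\gamma_5$ adds $\bar Q(a-b\gamma_5)\Sigma(a+b\gamma_5)Q/16\pi^2$ to the Lagrangian. A vector with vertex $\Gamma_\mu=\gamma_\mu(g_V-g_A\gamma_5)$ adds $-\bar Q\Gamma^\mu\Sigma\Gamma_\mu Q/16\pi^2$. Commuting $\gamma_5$ to the right gives the coefficients in Eq. (2):

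$$
\boxed{
\begin{aligned}
16\pi^2C_i^+&=\sum_{H,G^0,G^\pm}\int_0^1\!dx\,\big[\kappa_V(yS_i+R_i)+\kappa_Sm'S_i\big]\\
&\quad+\sum_{\gamma,Z,W}\int_0^1\!dx\,\big[\kappa_V\big(2yS_i-y\hat S_i+\hat R_i\big)+\kappa_Sm'\hat S_i\big],\\
16\pi^2C_i^-&=\sum_{G^\pm}\kappa_5\int_0^1\!dx\,R_i+\sum_{Z,W}\kappa_5\int_0^1\!dx\,\hat R_i .
\end{aligned}}\tag{21}
$$

The masses and couplings are as follows. Here $m'$ is the mass of the doublet partner for charged bosons, and $m'=m$ otherwise.

| boson | $M$ | $\kappa_V$ | $\kappa_S$ | $\kappa_5$ |
|---|---|---|---|---|
| $H$ | $M_H$ | $m^2/v^2$ | $m^2/v^2$ | 0 |
| $G^0$ | $M_Z$ | $m^2/v^2$ | $-m^2/v^2$ | 0 |
| $G^\pm$ | $M_W$ | $(m^2+m'^2)/v^2$ | $-2mm'/v^2$ | $(m^2-m'^2)/v^2$ |
| $\gamma$ | 0 | $-e^2e_Q^2$ | $-e^2e_Q^2$ | 0 |
| $Z$ | $M_Z$ | $-g_V^2-g_A^2$ | $g_A^2-g_V^2$ | $2g_Vg_A$ |
| $W$ | $M_W$ | $-e^2/4s_w^2$ | 0 | $e^2/4s_w^2$ |

We use $v=2s_wM_W/e$, $g_V=e(T_3-2e_Qs_w^2)/2s_wc_w$, and $g_A=eT_3/2s_wc_w$.

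For massive internal lines, the integrals are finite and we set $\epsilon=0$. For the photon, they have infrared poles, while the effective-theory loops are scaleless. One then keeps $\epsilon$ in $t_n$, and adds $-2\epsilon S$ to $\hat S$ and $2\epsilon V$ to $\hat V$, which restores the $d$-dimensional contraction. Poles are subtracted in the basis of Table 1, and evanescent operators are discarded.

The same prescription with $m'=0$ gives the top-quark coefficients of a theory with a dynamical bottom quark. The terms $\ln m_b$ and $1/m_b^2$ found in Ref. [1] then belong to matrix elements of $\bar tb\,\bar bt$ operators.

To pass to Pauli spinors, let $\Pi=-i\boldsymbol\sigma\cdot\mathbf D$ and $\mathcal E=-i\boldsymbol\sigma\cdot\mathbf E$. Solving the Dirac equation for the lower component and normalizing $\psi$ gives $Q=e^{-imt}(\varphi,\xi)^T$, with

$$
\varphi=\Big(1-\frac{\Pi^2}{8m^2}-\frac{[\Pi,\mathcal E]}{16m^3}\Big)\psi,\qquad
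\xi=\Big(\frac{\Pi}{2m}+\frac{\mathcal E}{4m^2}-\frac{\Pi^3+i\dot{\mathcal E}}{8m^3}\Big)\varphi .\tag{22}
$$

Substituting this in the $\mathcal O(\alpha)$ part of Eq. (2) fixes all of its terms through $1/m^4$. These are the entries of Table 1, together with the recoil corrections to $O_1,\dots,O_7$. Through $1/m^3$, only the following corrections are needed:

$$
\begin{aligned}
O_1&\to\boldsymbol\sigma\cdot\mathbf B+\frac{[\mathcal E,\Pi]}{2m}-\frac{\{\Pi^2,\boldsymbol\sigma\cdot\mathbf B\}+2\Pi\,\boldsymbol\sigma\cdot\mathbf B\,\Pi-4\mathcal E^2}{8m^2},\\
O_2&\to J^0-\frac{\{\Pi,\boldsymbol\sigma\cdot\mathbf J\}}{2m},\qquad
O_2\gamma_5\to-\boldsymbol\sigma\cdot\mathbf J+\frac{\{\Pi,J^0\}}{2m}.
\end{aligned}\tag{23}
$$

They are brought to the basis of Refs. [1, 2] by $\Pi^2=-\mathbf D^2-\boldsymbol\sigma\cdot\mathbf B$ and

$$
\begin{aligned}
\Pi\,\boldsymbol\sigma\cdot\mathbf B\,\Pi&=D_i\,\boldsymbol\sigma\cdot\mathbf B\,D_i-\boldsymbol\sigma\cdot\mathbf D\,\mathbf B\cdot\mathbf D-\mathbf D\cdot\mathbf B\,\boldsymbol\sigma\cdot\mathbf D-\tfrac i2\{D_i,[\mathbf D\times\mathbf B]_i\}+\mathbf B^2,\\
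-\{\Pi,\boldsymbol\sigma\cdot\mathbf J\}&=i\{D_i,[\mathbf D\times\mathbf B]_i\}+[D_i,[D_i,\boldsymbol\sigma\cdot\mathbf B]]+2i\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B)+2\mathcal E^2 .
\end{aligned}
$$

A total time derivative has been dropped in the second line.

The one-gluon terms reproduce the standard relations for $c_F,c_D,c_S,c_{W_{1,2}},c_q,c_M$ in Ref. [1], with EW form factors

$$
F_2=2C_1^+,\quad F_1'=C_2^+,\quad F_2'=2C_3^+,\quad F_4=-4C_2^-,\quad F_4'=-4C_8^- .\tag{24}
$$

The two-gluon terms give the EW corrections to Eq. (3):

$$
\boxed{
\begin{aligned}
c_{A1}^{\rm EW}&=8C_4^+-16C_5^+,&c_{A2}^{\rm EW}&=8C_1^++16(C_2^+-C_6^+-C_7^+),\\
c_{B1}^{\rm EW}&=2C_1^++8(C_2^++C_4^+-C_5^+),&c_{B2}^{\rm EW}&=2C_1^+-8C_7^+,\\
c_{P1}&=4C_7^-,&c_{P2}&=-4(C_6^-+C_7^-).
\end{aligned}}\tag{25}
$$

## 4 Color-trace operators

In the only other one-loop diagrams, $Q$ exchanges $H$, $G^0$, or $Z$ with a closed loop of a quark $q$ that is integrated out. Photon exchange and light-quark loops are reproduced within the effective theory.

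The closed loop follows from Eq. (8) at $x=1$. Since it has a single denominator, $t_n$ is replaced by $-\Gamma(n-1+\epsilon)\,m_q^{2-2n}$. The $n=1$ terms are traceless in color, and $n\ge3$ starts at weight six. Through weight five,

$$
\langle\bar q\,\Gamma q\rangle=-\frac{1}{16\pi^2m_q^2}\,{\rm Tr}\,\Gamma\Big[m_q\Big(\frac{s^2}2+\frac{F^2}{12}\Big)+\frac{O_{11}+O_{12}}{12}\Big],\tag{26}
$$

where the trace runs over color and spin, and color commutators have been dropped. These are the known heavy-quark expansions of the scalar, pseudoscalar, and axial densities [14].

Attaching the boson propagators, whose momentum dependence matters only beyond weight five, and using $2m\,s_4\simeq O_{11}$, we find

$$
\mathcal L_{\rm tr}=\sum_q\bar Q\left[\frac{m\,{\rm tr}F^2}{24\pi^2v^2M_H^2}+\frac{g_Ag_A^q\,{\rm tr}\,O_{11}}{4\pi^2M_Z^4}+\frac{g_A^q\,{\rm tr}(O_{11}+O_{12})}{48\pi^2M_Z^2m_q^2}(g_V\gamma_5-g_A)\right]Q .\tag{27}
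$$

Here tr acts on color only. With $n_h$ quarks in the sum,

$$
c_{A3}^{\rm EW}=-\frac{2\alpha\,n_h}{3\pi}\,\frac{m^4}{s_w^2M_W^2M_H^2},\qquad c_{A4}^{\rm EW}=0 .\tag{28}
$$

The last term of Eq. (27) contains one more parity violating operator of $\mathcal O(1/m^4)$, namely $\psi^\dagger\psi\,{\rm tr}(\mathbf B\cdot\mathbf J)$.

## 5 Discussion

**Size of the new terms.** For the top quark in the limit $m_t\gg M_{W,Z}\gg m_b$ of Ref. [1], the leading parity violation comes from $G^\pm$ exchange. Then $\Delta\to-x(y-m_b^2/m_t^2+i0)$. With $\ell=\ln(m_t^2/m_b^2)-i\pi$, Eq. (21) gives

$$
\{F_4,\ c_{P1},\ c_{P2}\}=\frac{\alpha}{\pi}\,\frac{m_t^2}{12s_w^2M_W^2}\,\Big\{\ell-\tfrac34,\ \ \ell-\tfrac52,\ \ 4-2\ell\Big\}.\tag{29}
$$

The new coefficients thus have the same Yukawa and logarithmic enhancement as $F_4$. The parity violating Lagrangian at $\mathcal O(1/m^3)$ is incomplete without them.

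**Form factors.** In the same limit, Eq. (24) reproduces every term of $F_4$ and $F_4'$ in Ref. [1]. For example, $Z$ exchange contributes

$$
F_4=-\frac{g_Vg_A}{2\pi^2}\Big(\ln\frac{M_Z^2}{m_t^2}+\frac76\Big),\qquad
F_4'=-\frac{g_Vg_A}{120\pi^2}\Big(10\ln\frac{M_Z^2}{m_t^2}+21\Big).
$$

We have also recovered the leading terms, proportional to $m_t^2/M_W^2$, of $F_1'$, $F_2$, and $F_2'$.

**Photon exchange.** In units of $(\alpha e_Q^2/4\pi)(4\pi\mu^2)^\epsilon\,\Gamma(1+\epsilon)$, the photon gives

$$
C_4^+=2,\qquad C_5^+=-\frac2{3\epsilon}-\frac56,\qquad C_6^+=\frac2\epsilon+\frac23,\qquad C_7^+=\frac2{3\epsilon}+\frac73 .
$$

For a static Abelian electric field and $e_Q^2=1$, these add to the Hamiltonian a term $\mathbf E^2/m^3$ with coefficient

$$
C_4^+-2C_5^+-C_6^+-C_7^+=\frac\alpha\pi\Big(\frac16-\frac1{3\epsilon}\Big).
$$

This agrees with the Lamb-shift calculation of Ref. [12].

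**Inclusive decays.** The non-Abelian terms can be tested against the tree-level rate for $b\to c\ell\bar\nu$, by treating $M^2$ as the squared lepton-pair mass. With $\rho=m'^2$, the $W$ and $G^\pm$ terms combine to

$$
\frac{\Gamma}{\Gamma_0}=\frac4\pi\int_0^\infty dM^2\;{\rm Im}\int_0^1dx\,\big[(1+\rho)V-2\rho S-M^2\hat V\big].\tag{30}
$$

The operation $\pi^{-1}\int dM^2\,{\rm Im}$ turns $t_n$ into $\partial_\zeta^n[\zeta\theta(\zeta)]/y$, and $M^2t_n$ into $\partial_\zeta^n[\zeta^2\theta(\zeta)]/2y^2$, where $\zeta=x(y-\rho)$. In terms of the parameters of Ref. [11], the forward matrix elements are

$$
\begin{gathered}
O_1=\mu_G^2,\quad O_2=-2\tilde\rho_D-O_5+\tfrac12O_3,\quad O_3=\tfrac12s_{qB},\quad O_4=-s_B-\tfrac12r_G+\tfrac12O_{11},\\
O_5=r_G+s_B,\quad O_6=\tilde r_E+\tfrac14(O_{10}+O_{17})+\tfrac12(X_9-X_{10}),\quad O_7=\tilde r_E+\tilde s_E+\tfrac14O_{17},\\
O_8=2X_3-X_4,\quad O_9=X_2-2X_3,\quad O_{10}=X_2,\quad O_{11}=2X_8-X_{10},\\
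O_{12}=2X_8-2X_7-X_9,\quad O_{13}=2X_1,\quad O_{14}=2X_5,\quad O_{16}=-X_{10},\quad O_{17}=X_2+2X_6 .
\end{gathered}
$$

For $\rho\to0$ and $L=\ln\rho$, Table 2 then yields

$$
\begin{aligned}
\frac\Gamma{\Gamma_0}\supset{}&-2\mu_G^2+\Big(\frac{34}3+8L\Big)\tilde\rho_D+\frac{16}9(4+3L)r_G-\frac{16}9(1+3L)\tilde r_E-\frac23s_B+\frac{25+12L}{36}(8\tilde s_E-s_{qB})\\
&+\frac{-24X_2+78X_3-12X_4+10X_7-20X_8+5X_9+5X_{10}}{15\rho}\\
&+\frac{85-420L}{90}X_2-\frac49(11+6L)X_6+\frac29(26+24L)X_7 .
\end{aligned}\tag{31}
$$

The first line agrees with Eq. (A.15) of Ref. [10]. The second is the intrinsic-charm combination in Eq. (25) of Ref. [11]. The third, which shows the three further coefficients we compared, agrees with Appendix D of that paper.

We know of no independent result for the parity violating two-gluon coefficients. They are, however, built from the same functions $R_i$ and $\hat R_i$ that enter these tests. Rows 13–16 of Table 2 are not probed by the comparisons and rest on the derivation alone.

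## 6 Conclusion

Equation (8) reduces the $\mathcal O(\alpha)$ matching of the bi-linear quark–gluon Lagrangian, at any order in $1/m$, to heat-kernel coefficients and elementary integrals. Equations (21) and (27), with Tables 1 and 2, give the complete result through $\mathcal O(1/m^4)$ for arbitrary masses.

At $\mathcal O(1/m^3)$, Eqs. (25) and (28) determine the eight two-gluon coefficients left open in Ref. [1], two of which violate parity. At $\mathcal O(1/m^4)$, the parity violating sector contains seven further two-gluon operators in addition to the one multiplying $F_4'$.

We have not included gluon loops or external photons, and we have not extended the four-quark sector.

## References

[1] B. Assi, B. A. Kniehl, and J. Soto, arXiv:2011.06447.

[2] A. V. Manohar, arXiv:hep-ph/9701294.

[3] A. Pineda and J. Soto, arXiv:hep-ph/9802365.

[4] A. Gunawardana and G. Paz, arXiv:1702.08904.

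[5] A. Kobach and S. Pal, arXiv:1810.02356.

[6] D. Moreno and A. Pineda, arXiv:1710.07647.

[7] J. Schwinger, Phys. Rev. 82 (1951) 664; G. W. Erickson and D. R. Yennie, Ann. Phys. 35 (1965) 271; V. A. Novikov, M. A. Shifman, A. I. Vainshtein, and V. I. Zakharov, Fortsch. Phys. 32 (1984) 585.

[8] T. Cohen, M. Freytsis, and X. Lu, arXiv:1912.08814.

[9] T. Mannel and K. K. Vos, arXiv:1802.09409.

[10] M. Fael, T. Mannel, and K. K. Vos, arXiv:1812.07472.

[11] T. Mannel, I. S. Milutin, and K. K. Vos, arXiv:2311.12002.

[12] U. D. Jentschura, A. Czarnecki, and K. Pachucki, Phys. Rev. A 72 (2005) 062102.

[13] R. I. Nepomechie, Phys. Rev. D 31 (1985) 3291; A. E. M. van de Ven, arXiv:hep-th/9708152; D. V. Vassilevich, arXiv:hep-th/0306138.

[14] M. A. Shifman, A. I. Vainshtein, and V. I. Zakharov, Phys. Lett. B 78 (1978) 443; M. Franz, M. V. Polyakov, and K. Goeke, arXiv:hep-ph/0002240.
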